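\documentclass[reqno,letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\bM{\mathbf M}
\def\ee{\mathsf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Random matrices with elliptic noise]{Exact deformation and Gaussian fluctuations of random matrices with elliptic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_N$ be Hermitian matrices whose eigenvalue distributions converge weakly, with no assumption on moments, and let $\tilde X_N,X_N$ be independent GUE matrices. For all $\alpha\ge0$ and $\beta>0$, we prove a central limit theorem for the smooth linear eigenvalue statistics of $A_N+\sqrt\alpha\tilde X_N+i\sqrt\beta X_N$. The covariance is that of the Gaussian free field plus an explicit term coming from the free convolution with a semicircular law. For $\alpha>0$, we also prove a central limit theorem in the bulk for bounded non-normal $A_N$. The case $\alpha=0$ rests on an exact result, valid for every matrix in every dimension: the law of the Schur basis depends on $\alpha$ and $\beta$ only through $\alpha+\beta$. This result also shows that the known push-forward maps between Brown measures transport individual eigenvalues, with an error of order $N^{-1/2}$. We work out the Cauchy case as an example.
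\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elliptic random matrix is a matrix $W=\sqrt\alpha\tilde X_N+i\sqrt\beta X_N$, where $\tilde X_N$ and $X_N$ are independent GUE matrices with entries of variance $1/N$. Its large-$N$ limit is an elliptic variable $c_{\alpha,\beta}$. If Hermitian matrices $A_N$ converge in distribution to $x_0$, the natural candidate for the limiting eigenvalue distribution of $A_N+W$ is the Brown measure of the free sum $x_0+c_{\alpha,\beta}$. For bounded $x_0$ this measure was computed in \cite{HZ,HH,Ho1}, by the PDE method of Driver, Hall and Kemp \cite{DHK}. Ho \cite{Ho2} treated unbounded log-integrable $x_0$, and gave numerical evidence that the eigenvalues follow the Brown measure in that case too.

These computations revealed a rigid structure. The Brown measures with a given value of $\alpha+\beta$ are push-forwards of a single one under explicit maps, and all of them push forward to the law of $x_0$ plus a free semicircular variable. The first property extends to non-normal $x_0$ \cite{Zh,BYZ}. Hall and Ho \cite{HH2} looked for a finite-$N$ explanation. They proved an exact deformation formula for the second moment of the characteristic polynomial and made the heat flow conjecture, cases of which are proved in \cite{As}.

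In this paper, we answer two questions about the matrices themselves. The first is how the eigenvalues fluctuate. The second is what the push-forward property means at finite $N$.

Convergence to the Brown measure goes back to \'Sniady \cite{Sn} for bounded $A_N$ and $\alpha,\beta>0$. It is now known for all polynomials in Ginibre or GUE matrices \cite{Han,CKMYZ}. Much less is known about fluctuations. Rider and Vir\'ag \cite{RV} found the Gaussian free field in the Ginibre ensemble. Their theorem was extended to random normal matrices \cite{AHM}, which covers our model when $A_N=0$ and $\alpha>0$, to centered matrices with i.i.d.\ entries \cite{CES}, and to the Brownian evolution of such matrices \cite{BCH}. To our knowledge, no such theorem for non-analytic test functions was available for a general deformation $A_N$. The eigenvalues of $A_N+W$ have no known determinantal structure, and when $\alpha=0$ the matrix does not even have a density.

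The proof of the central limit theorem uses neither a local law on small scales nor Dyson Brownian motion. Instead, we use exact finite-$N$ versions of the two ingredients of the Brown measure formula. The first is a formula for the expected resolvent of a matrix plus Ginibre noise, in which Biane's subordination equation appears with random weights. It allows us to show that a small Ginibre component does not contribute to the fluctuations, which settles the case $\alpha\geq N^{-1/200}$. The second is an exact form of the push-forward property. It shows that moments of linear statistics are so smooth in $\alpha$ that we can extrapolate to $\alpha=0$.

The paper is organized as follows. Section~\ref{s:back} recalls the comparison with the free model and sets up the push-forward map. Section~\ref{s:schur} proves the exact deformation theorem. Section~\ref{s:res} computes the expected resolvent, and Section~\ref{s:clt} proves the central limit theorems. Section~\ref{s:ex} treats the Cauchy distribution.

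\subsection{Statement of results}
By scaling, we take $\alpha+\beta=1$, and we write $\gamma=\alpha-\beta$. More generally, for $\gamma\in\C$ with $|\gamma|\le s$, we call a centered Gaussian matrix $W$ \emph{elliptic with parameters $(s,\gamma)$} if
\[
\E\, W_{jk}\overline{W_{lm}}=\frac sN\delta_{jl}\delta_{km},\qquad \E\, W_{jk}W_{lm}=\frac\gamma N\delta_{jm}\delta_{kl}.
\]
We write $W_\gamma$ when $s=1$. Thus $W_0$ is a Ginibre matrix, $W_1=X_N$, and $W_{-1}=iX_N$.

\begin{assumption}\label{a:H}
The matrices $A_N$ are deterministic and Hermitian, and their eigenvalue distributions converge weakly to a probability measure $\mu$. We have $-1\le\gamma<1$, and $\mu$ is not a point mass if $\gamma=-1$.
\end{assumption}

Let $v(x)=\inf\{v>0:\int((x-x')^2+v^2)^{-1}d\mu(x')\le1\}$ be Biane's function \cite{Bi}. For $z_0\in\C$, put
\begin{equation}\label{e:Phi}
\begin{gathered}
\omega=\Re z_0+i\max\{|\Im z_0|,v(\Re z_0)\},\\
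g(z_0)=\int\frac{\bar z_0-x}{|\omega-x|^2}\,d\mu(x),\qquad \Phi_\gamma(z_0)=z_0+\gamma g(z_0).
\end{gathered}
\end{equation}
The map $\Phi_\gamma$ is a homeomorphism of $\C$ (Lemma~\ref{l:Phi}), and it extends the push-forward map of \cite{Ho2}. For $z=\Phi_\gamma(z_0)$, we write $\omega_z=\omega$ and $\chi_z=\Phi_1(z_0)$. On the open set
\[
\Omega=\Phi_\gamma\big(\{z_0:|\Im z_0|<v(\Re z_0)\}\big),
\]
both $\omega_z$ and $\chi_z$ depend only on $u=\Re z$, and $\chi_z$ is real. Let $\nu$ be the measure on $\Omega$ with density $\frac1{4\pi\beta}\frac{d\chi}{du}$. When $\mu$ has a logarithmic moment, $\nu$ is the Brown measure computed in \cite{Ho2}.

For real $f\in C_c^\infty(\C)$, let $F_N=\sum_jf(z_j)$, where $z_1,\dots,z_N$ are the eigenvalues of $A_N+W_\gamma$.

\begin{theorem}\label{t:H}
Under Assumption~\ref{a:H}, the following statements hold.
\begin{enumerate}
\item The eigenvalue distribution of $A_N+W_\gamma$ converges weakly to $\nu$ almost surely.
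\item For every real $f\in C_c^\infty(\C)$, the variable $F_N-\E F_N$ converges in law and in all moments to a centered Gaussian with variance
\begin{equation}\label{e:V}
V(f)=-\frac1{16\pi^2}\iint\Delta f(z)\Delta f(w)\log D(z,w)\,d^2z\,d^2w,
\end{equation}
where
\begin{equation}\label{e:D}
D(z,w)=\left|\frac{(z-w)(\chi_z-\bar\chi_w)}{(\omega_z-\omega_w)(\omega_z-\bar\omega_w)}\right|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The support of $f$ may meet the boundary of $\Omega$, on which we assume no regularity. The factor $|z-w|^2$ in \eqref{e:D} contributes $\frac1{4\pi}\int|\nabla f|^2$ to $V(f)$, the variance of the Gaussian free field. Inside $\Omega$ the other factors depend only on the real parts. They therefore contribute nothing if $f$ is supported in $\Omega$ and has integral zero on every vertical line.

For non-normal sources, the set $\Omega$ and the kernel $D$ are defined in Section~\ref{s:push}.

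\begin{theorem}\label{t:B}
Let $A_N$ be deterministic matrices with $\sup_N\|A_N\|<\infty$ that converge in $*$-distribution, and let $-1<\gamma<1$. For every real $f\in C_c^\infty(\Omega)$, the variable $F_N-\E F_N$ converges in law and in all moments to a centered Gaussian with variance \eqref{e:V}, where $D$ is given by \eqref{e:Dgen}.
\end{theorem}

Some restriction on the support is needed here. For a Jordan block, there can be outliers that converge to the zeros of a Gaussian analytic function \cite{BC}.

We now state the exact result. Let $A$ be \emph{any} $N\times N$ matrix. List the eigenvalues $z^\gamma=(z_1^\gamma,\dots,z_N^\gamma)$ of $A+W_\gamma$ in uniformly random order. Let $U^\gamma$ be a unitary matrix such that $(U^\gamma)^*(A+W_\gamma)U^\gamma$ is upper triangular with diagonal $z^\gamma$, the phases of its columns being independent and uniform. We call $U^\gamma$ the Schur basis. Write $d(U)\in\C^N$ for the diagonal of $U^*AU$.

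\begin{theorem}\label{t:exact}
For every $A$ and every complex $\gamma$ with $|\gamma|\le1$, the following statements hold.
\begin{enumerate}
\item The law of $U^\gamma$ does not depend on $\gamma$.
\item Let $\xi^\gamma$ denote an independent copy of the diagonal of $W_\gamma$. Then
\begin{equation}\label{e:exact}
\big(U^\gamma,\ z^\gamma+\xi^0+\gamma\overline{\xi^0}\big)\overset{\rm law}=\big(U^0,\ z^0+\gamma\,\overline{(z^0-d(U^0))}+\xi^\gamma\big).
\end{equation}
\item The matrices $A+W_0$ and $A+W_\gamma$ can be coupled so that $U^\gamma=U^0$ and, for each $j$,
\[
\E\,\Big|z_j^\gamma-z_j^0-\frac\gamma N\sum_{k\ne j}\frac1{z_j^0-z_k^0}\Big|^2\le\frac{12}N .
\]
\end{enumerate}
\end{theorem}

Point 3 is the map $\Phi_\gamma$ acting on individual eigenvalues, with $g$ replaced by the empirical Cauchy transform. The push-forward to the free convolution has the following exact form.

\begin{corollary}\label{c:herm}
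Let $A$ be Hermitian. Let $\lambda_j$ and $u_j$ be the eigenvalues and unit eigenvectors of the Hermitian matrix $A+X_N$, in random order, and let $n_j$ be independent standard real Gaussians. Then the real parts of the eigenvalues of $A+\sqrt\alpha\tilde X_N+i\sqrt\beta X_N$ have the same joint law as
\[
\alpha\lambda_j+\beta\,u_j^*Au_j+\sqrt{\alpha\beta/N}\;n_j,\qquad 1\le j\le N.
\]
In particular, the real parts of the eigenvalues of $A+iX_N$ are distributed as the diagonal entries of $A$ in the eigenbasis of $A+X_N$.
\end{corollary}

\section{Background and previous results}\label{s:back}

\subsection{Hermitization and the free model}
We write $\tr=N^{-1}\Tr$, $|B|^2=B^*B$ and $\|B\|_2^2=\tr|B|^2$. For block matrices, $\tr_N$ denotes $\tr$ applied to each block. Put
\[
\mathbf B=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad q(z,\eta)=\begin{pmatrix}i\eta&z\\\bar z&i\eta\end{pmatrix},\qquad R^\eta(B)=(|B|^2+\eta^2)^{-1}B^* .
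\]
The matrix $q(z,\eta)$ is $(|z|^2+\eta^2)^{1/2}$ times a unitary. The resolvent $(q(z,\eta)-\mathbf B)^{-1}$ has norm at most $1/\eta$. Its $(2,1)$ block is $-R^\eta(B-z)$, and its $(2,2)$ block is $-i\eta(|B-z|^2+\eta^2)^{-1}$.

Let $k\le4$, let $a_1,\dots,a_4\in M_k(\C)$ be self-adjoint contractions, and let $H_0\in M_k(\C)\otimes M_N(\C)$ be self-adjoint. Let $H=H_0+\sum a_j\otimes X_j$, with independent GUE matrices $X_j$. Define $H_{\rm free}$ by replacing the $X_j$ with free standard semicircular variables that are free from $M_N(\C)$. Let $\mathcal E$ be the conditional expectation onto $M_k(\C)\otimes M_N(\C)$. The following is a special case of two theorems of Bandeira, Boedihardjo and van Handel.

\begin{theorem}[{\cite[Theorems 2.8 and 2.10]{BBvH}}]\label{t:free}
There is a universal constant $C$, in particular independent of $H_0$, with the following properties.
\begin{enumerate}
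\item If $Q\in M_k(\C)$ and $\Im Q\ge\eta>0$, then
\[\|\E(Q-H)^{-1}-\mathcal E(Q-H_{\rm free})^{-1}\|\le CN^{-1}\eta^{-5}.\]
\item With probability at least $1-e^{-\sqrt N}$, the spectrum of $H$ lies within distance $CN^{-1/4}\log(2N)$ of that of $H_{\rm free}$.
\end{enumerate}
\end{theorem}

The matrix $\bM=\mathcal E(Q-H_{\rm free})^{-1}$ is the unique solution with negative imaginary part of the Dyson equation \cite{HRS}
\begin{equation}\label{e:dyson}
\bM^{-1}=Q-H_0-\sum a_j(\tr_N\bM)a_j .
\end{equation}
An elliptic matrix with parameters $(s,\gamma)$, $\gamma$ real, corresponds to $a_1=\sqrt{(s+\gamma)/2}\,q(1,0)$ and $a_2=\sqrt{(s-\gamma)/2}\,q(i,0)$. In this case
\[
\cS_s(m):=\sum a_jma_j=\begin{pmatrix}sm_{22}&\gamma m_{21}\\\gamma m_{12}&sm_{11}\end{pmatrix},\qquad\|\cS_s\|\le s .
\]

\subsection{The push-forward map}\label{s:push}
This subsection collects, in the form we need, facts that go back to \cite{Bi,Ho2,Zh}. Let $a$ be a bounded element, or a self-adjoint affiliated operator, of a tracial von Neumann algebra with trace $\tau$. For $\eta_0>0$, put $q_0=q(z_0,\eta_0)$ and $\bM_0=(q_0-\mathbf a)^{-1}$. Then
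\[
m:=(\mathrm{id}\otimes\tau)\bM_0=q(\bar g,-\eta_0p),
\]
where $p=p(z_0,\eta_0)=\tau[(|z_0-a|^2+\eta_0^2)^{-1}]$ and $g=g(z_0,\eta_0)=\tau[R^{\eta_0}(z_0-a)]$. For a second point, whose data we mark with primes, define a linear map on $M_2(\C)$ by
\[
\cT(J)=(\mathrm{id}\otimes\tau)(\bM_0J\bM_0').
\]
Both $\bM_0\bM_0^*$ and $\bM_0^*\bM_0$ have partial trace $p\cdot1$. The Cauchy--Schwarz inequality gives $\|m\|^2\le p$ and $\|\cT\|\le\sqrt{pp'}$. Since $m-m'=\cT(q_0'-q_0)$, we obtain
\begin{equation}\label{e:lip}
|g-g'|^2+|\eta_0p-\eta_0'p'|^2\le pp'\big(|z_0-z_0'|^2+|\eta_0-\eta_0'|^2\big).
\end{equation}

When $a$ is a matrix, the solution of \eqref{e:dyson} for $H_0=\mathbf a$ and $Q=q(z,\eta)$ is $\bM_0$, where $(z_0,\eta_0)$ is the unique point with $\eta_0>0$ and
\begin{equation}\label{e:sub}
z=z_0+\gamma g(z_0,\eta_0),\qquad\eta=\eta_0\big(1-sp(z_0,\eta_0)\big).
\end{equation}
In particular $sp<1$. If $a$ is Hermitian, then $\Im z=(1-\gamma p)\Im z_0$, and hence
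\begin{equation}\label{e:Mbound}
\|\bM_0\|\le|\Im z_0|^{-1}\le2/|\Im z| .
\end{equation}

Now take $s=1$ and let $\eta\downarrow0$. Define $\eta_*(z_0)=\inf\{\eta_0>0:p(z_0,\eta_0)\le1\}$. Let $p(z_0)$ and $g(z_0)$ be the limits of $p$ and $g$ as $\eta_0\downarrow\eta_*$, which exist by monotonicity and \eqref{e:lip}. Then $p\le1$, $|g|\le1$ and $\eta_*p=\eta_*\le1$. Set
\[
\Phi_\gamma(z_0)=z_0+\gamma g(z_0),\qquad\Omega=\Phi_\gamma(\{\eta_*>0\}).
\]
For self-adjoint $a$ we have $\eta_*^2=(v(\Re z_0)^2-(\Im z_0)^2)_+$, so this agrees with \eqref{e:Phi}. For $z=\Phi_\gamma(z_0)$ and $w=\Phi_\gamma(w_0)$, form $\cT$ at the points $(z_0,\eta_*(z_0))$ and $(w_0,\eta_*(w_0))$; when $\eta_*=0$, the operator $\bM_0$ is still square integrable. We define
\begin{equation}\label{e:Dgen}
D(z,w)=|\det(1-\cS_1\cT)| ,
\end{equation}
a determinant on a four-dimensional space. Note that $D\le16$.

\begin{lemma}\label{l:Phi}
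The map $\Phi_\gamma$ is $2$-Lipschitz. It is a homeomorphism of $\C$ if $|\gamma|<1$, or if $\gamma=-1$ and $a$ is self-adjoint and not a scalar. Let $A_N$ and $\gamma$ be as in Theorem~\ref{t:H} or~\ref{t:B}, and let $\gamma_N\to\gamma$ with $-1<\gamma_N<1$. Then the functions $\eta_*$, $g$ and $\Phi_{\gamma_N}^{-1}$ computed from $A_N$ converge locally uniformly to those of the limit.
\end{lemma}

\begin{proof}
Since $\eta_*p=\eta_*$, inequality \eqref{e:lip} shows that $g$ is $1$-Lipschitz. As $g$ is also bounded, $\Phi_\gamma$ is proper and onto, and it is injective for $|\gamma|<1$.

Suppose that $a$ is self-adjoint and $\Phi_{-1}(z_0)=\Phi_{-1}(z_0')$ with $z_0\ne z_0'$. Then $\|m-m'\|=\|q_0-q_0'\|$. On the other hand, $\|\cT\|\le\int|\omega-x|^{-1}|\omega'-x|^{-1}d\mu\le1$. Equality forces $p=p'=1$ and $|\omega-x|=|\omega'-x|$ for $\mu$-almost every $x$. If $\mu$ is not a point mass, this gives $\Re z_0=\Re z_0'$. Also $\Im\Phi_{-1}(z_0)=2\Im z_0$, and likewise for $z_0'$, so $z_0=z_0'$. This is a contradiction.

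The functions $p$ and $g$ converge locally uniformly on $\{\eta_0>0\}$, and $p$ is strictly decreasing in $\eta_0$. This gives the convergence of $\eta_*$. By \eqref{e:lip}, $|g(z_0)-g(z_0,\eta_0)|\le\eta_0-\eta_*$ for $\eta_0>\eta_*$, which gives the convergence of $g$. The inverses converge because they are locally bounded and the limiting map is injective.
\end{proof}

\section{The Schur decomposition of $A+W_\gamma$}\label{s:schur}

\subsection{The joint law}
Let $\mathcal V(z)=\prod_{j<k}(z_j-z_k)$, and let $\phi_\gamma$ be the law of $\xi^\gamma$ on $\C^N$. The following computation is classical for $A=0$ \cite{Gi}. For a GUE matrix plus a fixed anti-Hermitian matrix, it appears in work of Fyodorov and Khoruzhenko \cite{FK}.

\begin{lemma}\label{l:joint}
There is a constant $c_N$, depending only on $N$, such that the joint law of $U=U^\gamma$ and $\zeta=z^\gamma-d(U)$ is
\[
c_N\exp\Big(-N\sum_{j>k}|(U^*AU)_{jk}|^2\Big)\,|\mathcal V(d(U)+\zeta)|^2\,\phi_\gamma(d\zeta)\,dU .
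\]
\end{lemma}

\begin{proof}
Let $|\gamma|<1$. In the coordinates $Z=U(\mathrm{diag}(z)+T)U^*$, with $T$ strictly upper triangular, Lebesgue measure is a constant times $|\mathcal V(z)|^2\,dz\,dT\,dU$. By unitary invariance, the density of $A+W_\gamma$ at $Z$ is the density of $W_\gamma$ at $\mathrm{diag}(z)+T-U^*AU$. Integrating over $T$ leaves the joint density of the diagonal and the strictly lower entries of $W_\gamma$. These are independent, and each lower entry is a circular Gaussian of variance $1/N$. This gives the formula.

When $|\gamma|=1$, the spectrum is still simple almost surely, because a nonzero holomorphic polynomial cannot vanish identically on a translate of a rotation of the Hermitian matrices. The Schur data are continuous at matrices with simple spectrum, so the formula passes to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exact}}
\begin{proof}
The key point is that $\sum_j\partial_j^2\mathcal V=0$, since the left side is antisymmetric and of lower degree than $\mathcal V$. For $a,b\in\C^N$, Wick's formula gives
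\begin{align*}
B(a,b)&:=\E\,\mathcal V(a+\xi^\gamma)\mathcal V(b+\overline{\xi^\gamma})\\
&=\exp\Big(\frac1{2N}\sum_j\big(\gamma\partial_{a_j}^2+\bar\gamma\partial_{b_j}^2+2\partial_{a_j}\partial_{b_j}\big)\Big)\mathcal V(a)\mathcal V(b).
\end{align*}
Thus the polynomial $B$ does not depend on $\gamma$. Integrating out $\zeta$ in Lemma~\ref{l:joint} produces the factor $B(d,\bar d)$, where $d=d(U)$. This proves Point 1.

For $k\in\C^N$, write $e_k(\zeta)=\exp(2i\Re\sum k_j\zeta_j)$. Multiplying a Gaussian law by an exponential shifts its mean, so
\begin{equation}\label{e:four}
\E[e_k(\zeta)\mid U]=\E e_k(\xi^\gamma)\;\frac{B\big(d+\frac iN\overline{k'},\,\bar d+\frac iNk'\big)}{B(d,\bar d)},\qquad k'=k+\bar\gamma\bar k .
\end{equation}
The fraction depends on $(k,\gamma)$ only through $k'$, and $e_{k'}(\zeta)=e_k(\zeta+\gamma\bar\zeta)$. Write $\zeta^\gamma=z^\gamma-d$. Comparing \eqref{e:four} at $(k,\gamma)$ and at $(k',0)$, we get
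\[
\E[e_k(\zeta^\gamma)\mid U]\;\E e_k(\xi^0+\gamma\overline{\xi^0})=\E[e_k(\zeta^0+\gamma\overline{\zeta^0})\mid U]\;\E e_k(\xi^\gamma).
\]
This is Point 2.

Now glue the two probability spaces along the common law \eqref{e:exact}. Then $U^\gamma=U^0$, and
\[
z_j^\gamma-z_j^0-\gamma\overline{\zeta_j^0}=\xi_j^\gamma-\xi_j^0-\gamma\overline{\xi_j^0}
\]
has $L^2$ norm at most $(1+\sqrt2)N^{-1/2}$. For any holomorphic polynomial $P$, Gaussian integration by parts gives
\[
\int|\bar\zeta_jP-N^{-1}\partial_jP|^2\,d\phi_0=N^{-1}\int|P|^2\,d\phi_0 .
\]
Taking $P(\zeta)=\mathcal V(d+\zeta)$ shows that $\overline{\zeta_j^0}-\frac1N\sum_{k\ne j}(z_j^0-z_k^0)^{-1}$ has $L^2$ norm exactly $N^{-1/2}$. Point 3 follows, since $(2+\sqrt2)^2<12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:herm}]
For real $k$, the pairs $(k,\gamma)$ and $(\alpha k,1)$ give the same $k'=2\alpha k$. The ratio of the two Gaussian factors in \eqref{e:four} is $\exp(-2\alpha\beta|k|^2/N)$. Hence, given $U$, the vector $\Re\zeta^\gamma$ has the law of $\alpha\zeta^1+\sqrt{\alpha\beta/N}\,n$. It remains to add the real vector $d$.
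\end{proof}

\subsection{Extrapolation in $\gamma$}
\begin{proposition}\label{p:extra}
Fix $f\in C_c^\infty(\C)$, an integer $r\ge1$, and $\kappa>0$. Let $\mathcal M_N(\gamma)$ denote either $\E(F_N-\E F_N)^r$ or $N^{-1}\E F_N$. For every integer $n>r/\kappa$, uniformly in $A_N$,
\[
\mathcal M_N(-1)=\sum_{j=1}^n(-1)^{j-1}\binom nj\mathcal M_N(-1+2jN^{-\kappa})+o(1).
\]
\end{proposition}

\begin{proof}
Cut off the Fourier transform of $f$ at frequency $\sqrt N$. This changes $f$ uniformly by less than any power of $N^{-1}$, so it changes $\mathcal M_N$ by $o(1)$. For $l\le r$, the moment $\E F_N^l$ is then a sum of $N^l$ integrals, against rapidly decreasing weights, of terms $\E e_k(z^\gamma)$. Here $k$ has at most $r$ nonzero entries and $|k|\le r\sqrt N$. By \eqref{e:exact},
\[
\E e_k(z^\gamma)=\frac{\E e_k(\xi^\gamma)}{\E e_k(\xi^0+\gamma\overline{\xi^0})}\;\E e_k(z^0+\gamma\overline{\zeta^0}).
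\]
The fraction is the exponential of a quadratic polynomial in $\gamma\in[-1,1]$ with coefficients $O(|k|^2/N)=O(1)$. Also $|\zeta_j^0|\le\|W_0\|$, which has bounded moments. So the $n$th derivative in $\gamma$ is $O((1+|k|)^n)$. It follows that, after the cutoff, $\mathcal M_N^{(n)}=O(N^r)$ on $[-1,1]$. The $n$th finite difference with step $2N^{-\kappa}$ is therefore $O(N^{r-n\kappa})=o(1)$.
\end{proof}

\section{The expected resolvent}\label{s:res}

\subsection{Null vectors}
Let $B$ be a complex Gaussian $(n-1)\times n$ matrix with a density, and let $u$ be its unit null vector, with uniform phase. We use the following standard form of the Kac--Rice formula. The pair $(u,B)$ has law
\begin{equation}\label{e:KR}
c_n\,\mathfrak p(B)\,\big|\det(B|_{u^\perp})\big|^2\,d_uB\,du ,
\end{equation}
where $\mathfrak p$ is the density of $B$ and $d_uB$ is Lebesgue measure on $\{Bu=0\}$. To see this, write $B=(B_1,-B_1x)$, so that $u$ is proportional to $(x,1)$. The Jacobian is $|\det B_1|^2=|u_n|^2|\det(B|_{u^\perp})|^2$. The remaining factor depends only on $u$, and it is constant by unitary invariance of Lebesgue measure.

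In this section, $\Gamma$ denotes a matrix of independent standard complex Gaussians, and $\ee_0,\ee_1,\dots$ are independent exponential variables of mean $1$.

\begin{lemma}\label{l:null}
Let $M$ be an $(n-1)\times n$ matrix with $M^*M=\mathrm{diag}(x_1,\dots,x_n)$, and let $u$ be the null vector of $M+\Gamma$. Then $(|u_j|^2)_j$ has the law of $y=(\ee_j/(x_j+\theta))_j$, where $\theta>0$ is determined by $\sum y_j=1$.
\end{lemma}

\begin{proof}
The number $\theta$ exists because some $x_j$ vanishes. Substituting $\ee_j=y_j(x_j+\theta)$, we find that $(y,\theta)$ has the density
\begin{equation}\label{e:dens}
e^{-\sum y_j(x_j+\theta)}\prod_j(x_j+\theta)\cdot\sum_j\frac{y_j}{x_j+\theta}
\end{equation}
on the product of the simplex and $(0,\infty)$.

For a square matrix $C$ of size $l$, we have
\[
\E|\det(C+\Gamma)|^2=\int_0^\infty e^{-\theta}\det(|C|^2+\theta)\,d\theta .
\]
Indeed, by expansion in minors, both sides are the sum over $k$ of $k!$ times the sum of the squared moduli of the minors of $C$ of size $l-k$. The compression of $M^*M+\theta$ to $u^\perp$ has determinant $\det(M^*M+\theta)\,u^*(M^*M+\theta)^{-1}u$. The density of $(M+\Gamma)u$ at $0$ is proportional to $e^{-\|Mu\|^2}$. So \eqref{e:KR} shows that the density of $(|u_j|^2)_j$ is proportional to the integral of \eqref{e:dens} over $\theta$.
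\end{proof}

We also need a crude bound on small singular values.

\begin{lemma}\label{l:crude}
Let $B=M+\sqrt{h/N}\,\Gamma$ be a square matrix of size at most $N$, with $M$ deterministic. Then
\[
\E\|B^{-1}\|\le2N^{3/2}h^{-1/2},\qquad\E\log\frac{\det(|B|^2+\eta^2)}{\det|B|^2}\le CN(\eta^2/h)^{1/3}.
\]
\end{lemma}

\begin{proof}
The ratio of determinants is $\sum_S\eta^{2|S|}P_S^2$, where $P_S^2$ is the principal minor of $(BB^*)^{-1}$ indexed by $S$. Start from the rows outside $S$, and add the rows in $S$ one at a time. Then $P_S$ is the product of the inverse distances of the added rows to the span of the previous ones. At codimension $j$, the inverse distance has conditional mean at most $2\sqrt{N/(jh)}$; the mean is largest for a centered row. Thus
\[\E P_S\le(2\sqrt{N/h})^{|S|}/\sqrt{|S|!}.\]
The first bound follows from $\|B^{-1}\|\le\sum_jP_{\{j\}}$. With $L=2N^{3/2}\eta h^{-1/2}$, the square root of the ratio has mean at most $\sum_kL^k/k!^{3/2}\le\exp(\frac32L^{2/3})$. Jensen's inequality gives the second bound.
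\end{proof}

\subsection{A subordination formula at finite $N$}
For an $N\times N$ matrix $M$ and $t>0$, let
\[R_t(M)=\E(M+\sqrt t\,W_0)^{-1}.\]

\begin{proposition}\label{p:R}
Let $M=U_1\mathrm{diag}(\sqrt{x_k})U_2^*$ be a singular value decomposition, and put
\[
\Sigma(\vartheta)=\frac1N\sum_{j=1}^N\frac{\ee_j}{x_j+\vartheta},\qquad\theta=\inf\{\vartheta>0:\Sigma(\vartheta)\le1/t\}.
\]
Then $R_t(M)=U_2\mathrm{diag}(r_k)U_1^*$, where $r_k=\sqrt{x_k}\;\E\big[\ee_k/(x_k+\theta)\big]$.
\end{proposition}

Replacing each $\ee_j$ by $1$ gives the corresponding formula in free probability.

\begin{proof}
By scaling and unitary invariance, we may assume that $t=N$ and that $M$ is diagonal. Then $R_t(M)$ is diagonal, by invariance under conjugation by diagonal unitaries. Let $Z=M+\Gamma$, and let $u$ be the null vector of $Z$ with row $k$ removed. Then $(Z^{-1})_{kk}=u_k/(\sqrt{x_k}u_k+\zeta)$, with $\zeta$ a standard complex Gaussian independent of $u$. We have $\E(c+\zeta)^{-1}=(1-e^{-|c|^2})/c$. So $r_k=0$ if $x_k=0$, and in general
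\[
\sqrt{x_k}\,r_k=1-\E e^{-x_k|u_k|^2}.
\]
We compute the last expectation from \eqref{e:dens} with $x_k$ replaced by $0$. Writing $I=\sum_jy_j/(x_j+\theta)$, it equals
\[
\iint e^{-\sum y_j(x_j+\theta)}\prod_j(x_j+\theta)\;I\cdot\Big(\frac\theta{x_k+\theta}+\frac{y_k}I\frac{x_k}{(x_k+\theta)^2}\Big)\,d\theta\,dy .
\]
The factor before the parentheses is the density of $(y,\theta)$ on the event $\{\theta>0\}$, for the $\theta$ of the proposition. On that event $\ee_k\,\partial\theta/\partial\ee_k=y_k/I$. Therefore
\[
\E e^{-x_k|u_k|^2}=\E\,\frac\partial{\partial\ee_k}\Big(\frac{\ee_k\theta}{x_k+\theta}\Big)=\E\,\frac{\ee_k\theta}{x_k+\theta},
\]
by integration by parts in $\ee_k$. The formula follows because $\E\ee_k=1$.
\end{proof}

\begin{corollary}\label{c:R}
Write $R=R_t(M)$.
\begin{enumerate}
\item We have $0\le r_k\le x_k^{-1/2}$ and $\|R\|_2^2\le1/t$.
\item Let $Z=M+\sqrt tW_0$, and let $b$ be an independent copy of a column of $\sqrt tW_0$. Put $u=Z^{-1}b\,(1+\|Z^{-1}b\|^2)^{-1/2}$. Then $t\|\Pi R\|_2^2\le5\,\E\|\Pi u\|^2$ for every deterministic projection $\Pi$.
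\item Let $\eta>0$ and $P=\tr(|M|^2+\eta^2)^{-1}$. Then $\|R-R^\eta(M)\|_2^2-N^{-1/2}\eta^{-2}$ is at most each of
\[
|P-t^{-1}|\qquad\text{and}\qquad(P-t^{-1})_++t^{-1}\min\{1,\eta^2\|M^{-1}\|^2\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The bound on $r_k$ is clear. It gives $r_k^2\le\E[\ee_k/(x_k+\theta)]$, and hence $\|R\|_2^2\le\E\Sigma(\theta)\le1/t$.

For Point 2, again take $t=N$ and $M$ diagonal. The vector $u$ consists of the first $N$ coordinates of the null vector of $(Z,-b)$. By Lemma~\ref{l:null}, $\E uu^*$ is diagonal with entries $\E[\ee_k/(x_k+\theta')]$, where $\ee_0/\theta'+\sum_j\ee_j/(x_j+\theta')=1$. If $\ee_0\le\ee_k$, the left side of this equation is at most $1$ at the point $2(x_k+\theta)$. In that case $x_k+\theta'\le3(x_k+\theta)$. By the Cauchy--Schwarz inequality,
\[
r_k^2\le\Big(\E\frac{\ee_k}{\sqrt{x_k+\theta}}\Big)^2\le\E\frac{\ee_k}{1-e^{-\ee_k}}\cdot\E\frac{\ee_k(1-e^{-\ee_k})}{x_k+\theta}\le\frac{\pi^2}6\cdot3\,\E|u_k|^2 .
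\]
Thus $RR^*\le5\,\E uu^*$, which is Point 2.

For Point 3, the numbers $\epsilon_k=(x_k+\theta)^{-1}-(x_k+\eta^2)^{-1}$ all have the same sign, and $x_k|\epsilon_k|\le1$. Hence
\[
\|R-R^\eta(M)\|_2^2=\frac1N\sum x_k(\E\ee_k\epsilon_k)^2\le\frac1N\sum\E\ee_k|\epsilon_k|=\E|\Sigma(\theta)-\Sigma(\eta^2)| .
\]
If $\theta>\eta^2$, the absolute value equals $\Sigma(\eta^2)-1/t$. If $\theta\le\eta^2$, it is at most $1/t-\Sigma(\eta^2)$, and also at most $\Sigma(\theta)\max_k\eta^2/(x_k+\eta^2)$. Finally, $\E|\Sigma(\eta^2)-P|\le N^{-1/2}\eta^{-2}$.
\end{proof}

\section{The fluctuations of $A_N+W_\gamma$}\label{s:clt}

\subsection{Outline}
We treat Theorems~\ref{t:H} and~\ref{t:B} together, and call them the Hermitian case and the bounded case. Throughout this section, $N$ is large,
\[
h=N^{-1/200},\qquad\gamma_N\to\gamma,\qquad-1+2h\le\gamma_N\le1-2h .
\]
Let $Z=A_N+W_{\gamma_N}$, $K=\operatorname{supp}f$ and $\varphi=\Delta f/4\pi$. The linear statistic of $Z$ is
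\[
F=\int\varphi(z)\log|\det(Z-z)|^2\,d^2z .
\]
Constants may depend on $f$, $\gamma$ and the sequence $(A_N)$, but not on $N$.

\begin{proposition}\label{p:main}
The moments of $F-\E F$ converge to those of a centered Gaussian with variance $V(f)$. Moreover, $N^{-1}\E F\to-\frac1\pi\int\bar\partial f\cdot g\circ\Phi_\gamma^{-1}\,d^2z$.
\end{proposition}

Write $Z=Y+\sqrt h\,W_0$, where $Y-A_N$ is elliptic with parameters $(1-h,\gamma_N)$ and is independent of $W_0$. We first show that $F$ is close to $\E[F\mid Y]$. Then we replace $\E[F\mid Y]$ by an integral of regularized log-determinants, whose limit law we compute.

\subsection{Approximate eigenvectors}
The next lemma says that an approximate eigenvector at $z$ is almost orthogonal to all approximate eigenvectors at $w$. Put $\delta=h^{1/4}$.

\begin{lemma}\label{l:over}
Fix $z,w\in K$ and a unit vector $e$, and let $u$ be the unit vector in the direction of $(Z-z)^{-1}e$. With probability at least $1-Ce^{-\sqrt N}$, the following holds. If $\|(Z-z)u\|\le\delta$, then every unit vector $y$ with $\|(Z-w)y\|\le\delta$ satisfies
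\[
|u^*y|^2\le\frac{C\delta}{|z-w|^2|\Im w|}.
\]
\end{lemma}

\begin{proof}
Let $Z'$ be the compression of $Z$ to $u^\perp$, and let $\rho$ be the component of $Z^*u$ in $u^\perp$. We may assume that $\|Z-A_N\|\le5$, since this fails with probability at most $Ce^{-cN}$. Then $\|\rho\|\le C$. In the Hermitian case, this follows from $\|Z^*-Z\|\le10$ and $\|Zu\|\le|z|+\delta$.

Write $y=cu+y'$ with $y'\perp u$. The vector $c(z-w)u+(Z-w)y'$ has norm at most $2\delta$. Its two components give
\[
|c(z-w)+\rho^*y'|\le2\delta,\qquad\|(Z'-w)y'\|\le2\delta .
\]
By the second bound and the Cauchy--Schwarz inequality, $|\rho^*y'|^2\le5\delta^2\rho^*(|Z'-w|^2+\delta^2)^{-1}\rho$. It therefore suffices to bound the probability of the event
\[
\mathcal B=\big\{\delta\,\rho^*(|Z'-w|^2+\delta^2)^{-1}\rho>C_1\|\rho\|^2/|\Im w|\big\}
\]
for a large constant $C_1$.

The vector $u$ is the null vector of the map $B=(1-ee^*)(Z-z)$ from $\C^N$ to $e^\perp$. For a \emph{deterministic} unit vector $u$, let $\mathbb P_u$ be the Gaussian law of $Z$ conditioned on $Bu=0$. By \eqref{e:KR}, the law of $Z$ given its null vector $u$ is $\mathbb P_u$ reweighted by $e^{\Lambda_0}$, where
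\[
\Lambda_\eta=\log\det\big(|B|_{u^\perp}|^2+\eta^2\big).
\]
We estimate $\mathbb P_u(\mathcal B)$ and the effect of the weight, uniformly in $u$.

For deterministic $u$, the matrix $Z'$ is independent of $(Zu,Z^*u)$. So under $\mathbb P_u$ it is independent of $\rho$. It is the sum of the compression $A'$ of $A_N$ and an elliptic matrix with parameters $\frac{N-1}N(1,\gamma_N)$. We claim that the solution $\bM'$ of its Dyson equation at $q(w,\delta)$ satisfies $\|\bM'\|\le C/|\Im w|$. In the Hermitian case $A'$ is Hermitian, and this is \eqref{e:Mbound}.

In the bounded case, let $(w_0',\eta_0')$ be the point given by \eqref{e:sub}, with data $p',g'$. We show that $\eta_0'$ is bounded below. Take any sequence of vectors $u$ and of points $w$ converging to some $\Phi_\gamma(w_0)\in K$. Then $A'$ has the same limit in $*$-distribution as $A_N$. We have $p'\le1+o(1)$, the points $(w_0',\eta_0')$ are bounded, and $\eta_0'p'=\eta_0'+o(1)$. Apply \eqref{e:lip} for $A'$ to this point and to $(w_0,\eta_*(w_0))$. It gives $|g'-g(w_0)|\le|w_0'-w_0|+o(1)$. But \eqref{e:sub} gives $|w_0'-w_0|=|\gamma||g'-g(w_0)|+o(1)$, so $w_0'\to w_0$. Since $p(w_0,\eta_*(w_0)/2)>1$, we must have $\eta_0'\ge\eta_*(w_0)/2$ eventually. This proves the claim.The left side of the inequality in $\mathcal B$, divided by $\|\rho\|^2$, is a $C\delta^{-2}$-Lipschitz function of $Z'$. By the claim and Theorem~\ref{t:free}, its mean given $\rho$ is at most $C/|\Im w|$. Gaussian concentration yields $\mathbb P_u(\mathcal B)\le e^{-cN\delta^4}=e^{-cNh}$.

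Under $\mathbb P_u$, the matrix $B|_{u^\perp}$ is Gaussian with covariance at most $C/N$, and it contains an independent summand $\sqrt{h/N}\,\Gamma$. The function $\Lambda_\eta$ is $\sqrt N/\eta$-Lipschitz in the Hilbert--Schmidt norm. By Jensen's inequality, Gaussian concentration and Lemma~\ref{l:crude},
\[
\frac{(\E_ue^{2\Lambda_0})^{1/2}}{\E_ue^{\Lambda_0}}\le\exp\big(\E_u\Lambda_\eta-\E_u\Lambda_0+C\eta^{-2}\big)\le\exp\big(CN(\eta^2/h)^{1/3}+C\eta^{-2}\big).
\]
With $\eta=N^{-3/8}$, this is at most $\exp(CN^{4/5})$. The Cauchy--Schwarz inequality now gives $\mathbb P(\mathcal B)\le\exp(CN^{4/5}-cNh)$.
\end{proof}

\subsection{Removing the small Ginibre component}
\begin{lemma}\label{l:last}
For every $r<\infty$, we have $F-\E[F\mid Y]\to0$ in $L^r$.
\end{lemma}

\begin{proof}
The function $\log|\det M|^2$ has the locally integrable differential $2\Re\Tr(M^{-1}dM)$. So the mean of the linear statistic of $M+\sqrt tW_0$ is a smooth function of $M$, with differential
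\begin{equation}\label{e:K}
2\Re\Tr(K_t(M)\,dM),\qquad K_t(M)=\int\varphi(z)R_t(M-z)\,d^2z .
\end{equation}
Join $Y$ to $Z$ by a Ginibre Brownian motion of duration $h$. Let $Y_t$ be its position when time $t$ remains, so that $Z-Y_t$ is an independent copy of $\sqrt tW_0$. The martingale of conditional expectations of $F$ has total quadratic variation
\[
2\int_0^hQ_t\,\frac{dt}t,\qquad Q_t=t\,\|K_t(Y_t)\|_2^2 .
\]
By Corollary~\ref{c:R}(1), $Q_t\le C$.

Write $R_z=R_t(Y_t-z)$, and let $\Pi$ be the spectral projection of $|Y_t-w|$ on $[0,\delta/2]$. By Corollary~\ref{c:R}(1), $\|(1-\Pi)R_w\|\le2/\delta$ and
\[
t\,|\tr R_w^*R_z|\le\sqrt t\,\|\Pi R_z\|_2+2\sqrt t/\delta .
\]
We apply Corollary~\ref{c:R}(2) conditionally on $Y_t$. Its vector $u$ is a multiple of the unit vector $\hat u$ of Lemma~\ref{l:over}, with $e=b/\|b\|$. If $\|(Z-z)\hat u\|>\delta$, then $\|u\|\le\|b\|/\delta$, and $\E\|b\|^2=t\le\delta^4$. Otherwise Lemma~\ref{l:over} applies to every unit vector in the range of $\Pi$, because $\|Z-Y_t\|\le\delta/2$ outside an exponentially unlikely event. Hence
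\[
\E\,t\,|\tr R_w^*R_z|\le\frac{C\sqrt\delta}{|z-w|\,|\Im w|^{1/2}} .
\]
The right side is integrable on $K\times K$, so $\E Q_t\le Ch^{1/8}$.

For very small $t$, note that $Y_t$ contains an independent Ginibre summand of variance $h$, because $|\gamma_N|\le1-2h$. Since $\|R_z\|\le\|(Y_t-z)^{-1}\|$, Lemma~\ref{l:crude} gives $\E Q_t\le C\E\sqrt{Q_t}\le CN^2\sqrt t$. By the Burkholder--Davis--Gundy inequality and the bound $Q_t\le C$,
\[
\|F-\E[F\mid Y]\|_{L^{2r}}^2\le C_r\int_0^h\min\{h^{1/8},N^2\sqrt t\}^{1/r}\,\frac{dt}t\le C_rh^{1/(8r)}\log N ,
\]
which tends to zero.
\end{proof}

\subsection{Regularization}
In this subsection and the next, $\eta_*$, $p$ and $g$ are computed from $A_N$. For $z\in K$, let $z_0=\Phi_{\gamma_N}^{-1}(z)$ and $\bM_0=(q(z_0,\eta_*)-\mathbf A_N)^{-1}$. We single out two kinds of points, and attach a regularization $\eta(z)$ to each:
\begin{align*}
&\text{interior points:}&&\eta_*(z_0)\ge h,&&\eta(z)=h\,\eta_*(z_0);\\
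&\text{exterior points:}&&\eta_*(z_0)=0,\ |\Im z_0|\ge h,&&\eta(z)=h^{10}.
\end{align*}
Let $K_N\subset K$ be the set of these points. In the bounded case, every point of $K$ is interior by Lemma~\ref{l:Phi}. In the Hermitian case, a point of $K\setminus K_N$ has $|\Im z_0|$ within $h$ of $0$ or of $v(\Re z_0)$. Since $\Phi_{\gamma_N}$ is $2$-Lipschitz, $K\setminus K_N$ has area $O(h)$.

Let $y$ be the free model of $Y$, and put $\bM(z)=\mathcal E(q(z,\eta(z))-\mathbf y)^{-1}$.

\begin{lemma}\label{l:reg}
Uniformly for $z\in K_N$, we have $\|\bM(z)-\bM_0\|\le16h^4$, and
\[
\|R_h(Y-z)-R^{\eta(z)}(Y-z)\|_2\to0\quad\text{in $L^r$ for every $r<\infty$.}
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta(z)\ge h^{10}$. By Theorem~\ref{t:free} and Gaussian concentration, $P=\tr(|Y-z|^2+\eta^2)^{-1}$ differs from its free value $P_{\rm free}$ by $O(N^{-1}\eta^{-6})=o(1)$ in every $L^r$. Also $N^{-1/2}\eta^{-2}\to0$.

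At an interior point $p=1$, so $(z_0,\eta_*)$ solves \eqref{e:sub} with $s=1-h$. Thus $\bM(z)=\bM_0$ and $P_{\rm free}=\eta_*/\eta=1/h$. The first bound in Corollary~\ref{c:R}(3) completes this case.

At an exterior point, let $b=(z_0-A_N)^{-1}$, so that $\|b\|\le1/h$, $\tr b=g$ and $\tr|b|^2=p\le1$. We use the Fock space model of semicircular variables free from $M_N(\C)$ \cite{Sh}. They have the form $\ell_j+\ell_j^*$, where $\ell_j^*B\ell_k=\delta_{jk}\tr B$ for matrices $B$. Taking linear combinations of $\ell_1$ and $\ell_2$, we can write $y=A_N+\ell+\tilde\ell^*$, where
\[
\ell^*B\ell=\tilde\ell^*B\tilde\ell=(1-h)\tr B,\qquad\tilde\ell^*B\ell=\gamma_N\tr B .
\]
Since $z=z_0+\gamma_Ng$, we have the factorization
\[
z-y=(1-\tilde\ell^*b)\,b^{-1}\,(1-b\ell),\qquad\|b\ell\|^2=\|\tilde\ell^*b\|^2=(1-h)p .
\]
Expanding both inverses in geometric series gives
\[
\|(z-y)^{-1}\|\le4h^{-3},\qquad\mathcal E(z-y)^{-1}=b,\qquad P_{\rm free}\le\frac p{1-(1-h)p}\le\frac1h .
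\]
The resolvent identity yields $\|\bM(z)-\bM_0\|\le16h^{-6}\eta=16h^4$. By Theorem~\ref{t:free}(2), $\|(Y-z)^{-1}\|\le8h^{-3}$ with probability at least $1-e^{-\sqrt N}$. The second bound in Corollary~\ref{c:R}(3) completes the proof.
\end{proof}

Define
\[
L(z)=\log\det\big(|Y-z|^2+\eta(z)^2\big),\qquad F^\sharp=\int_{K_N}\varphi(z)L(z)\,d^2z .
\]
We have $dL=2\Re\Tr(R^{\eta(z)}(Y-z)\,dY)$. Regard $Y$ as a function of a standard real Gaussian vector. By \eqref{e:K} and Corollary~\ref{c:R}(1), the gradient of $\E[F\mid Y]-F^\sharp$ has norm at most
\[
C\int_{K_N}\|R_h(Y-z)-R^{\eta(z)}(Y-z)\|_2\,d^2z+Ch\cdot h^{-1/2}.
\]
The Gaussian Poincar\'e inequality in $L^r$, together with Lemmas~\ref{l:last} and~\ref{l:reg}, gives
\begin{equation}\label{e:close}
(F-\E F)-(F^\sharp-\E F^\sharp)\to0\quad\text{in every }L^r .
\end{equation}

\subsection{The covariance computation}
Let $D_N$ be the kernel \eqref{e:Dgen} for $A_N$ and $\gamma_N$.

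\begin{lemma}\label{l:D}
For self-adjoint $a$ and $\Re z\ne\Re w$, formulas \eqref{e:D} and \eqref{e:Dgen} agree. In both the Hermitian and the bounded case, $D_N(z,w)\ge c\,|\Re(z-w)|^8$ on $K\times K$, and $D_N\to D$ almost everywhere.
\end{lemma}

\begin{proof}
Let $a$ be self-adjoint, and let $\sigma=q(1,0)$, so that $\mathbf a=\sigma\otimes a$. For $J\in M_2(\C)$, put $\check J=\sigma J\sigma$ and
\[
\mathcal L(J)=q_0J-\check Jq_0'=(q_0-\mathbf a)J-\check J(q_0'-\mathbf a).
\]
Then $\cT\mathcal L(J)=Jm'-m\check J$, so
\[
(1-\cS_1\cT)\mathcal L(J)=q_0J-\check Jq_0'+\cS_1(m\check J-Jm').
\]
For diagonal $J$, this equals $q(z,0)J-\check Jq(w,0)$, because $q_0+\cS_1(m)=q(z,0)$. Thus the matrix units $E_{11}$ and $E_{22}$ are sent to $(\bar z-\bar w)E_{21}$ and $(z-w)E_{12}$. The images of $E_{12}$ and $E_{21}$ have diagonal parts $(\bar\chi_z-\chi_w)E_{22}$ and $(\chi_z-\bar\chi_w)E_{11}$. Hence
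\[
|\det((1-\cS_1\cT)\mathcal L)|=|z-w|^2|\chi_z-\bar\chi_w|^2 .
\]
Next, $\sigma\mathcal L(J)=(\sigma q_0)J-J(\sigma q_0')$, and $\sigma q_0$ has the eigenvalues $\omega_z$ and $\bar\omega_z$. So $|\det\mathcal L|=|\omega_z-\omega_w|^2|\omega_z-\bar\omega_w|^2$, and \eqref{e:D} follows.

For the lower bound, let $\zeta=\omega_z$ if $\Im z_0\ge0$ and $\zeta=\bar\omega_z$ otherwise. Define $\zeta'$ from $w$ in the same way. Then $\chi_z=\zeta+\int(\zeta-x)^{-1}d\mu(x)$. Since $p,p'\le1$,
\[
\Re\frac{\chi_z-\bar\chi_w}{\zeta-\bar\zeta'}=1-\Re\int\frac{d\mu(x)}{(\zeta-x)(\bar\zeta'-x)}\ge\frac12\int\Big|\frac1{\zeta-x}-\frac1{\zeta'-x}\Big|^2d\mu(x).
\]
The right side is at least $c|\zeta-\zeta'|^2$, uniformly over a tight family of measures $\mu$. Also $\Re z=\Re\Phi_\gamma(\zeta)$, so $|\Re(z-w)|\le2|\zeta-\zeta'|$. Therefore $D_N\ge c\,|\Re(z-w)|^4$ in the Hermitian case.

In the bounded case, suppose that $\cS_1\cT J=\lambda J$, where $J$ has Hilbert--Schmidt norm $1$. Put $\epsilon=|1-\lambda|^{1/2}$. For the inner product given by $\Tr\otimes\tr$, we have $\lambda=\langle\bM_0^*\cS_1(J),J\bM_0'\rangle$, and both vectors have norm at most $1$. It follows that they are within $O(\epsilon)$ of each other, and that $\cS_1(J)$ has norm at least $1-\epsilon^2$. Since $|\gamma|<1$, the off-diagonal entries of $J$ are $O(\epsilon)$. Multiplying by the bounded matrices $(\bM_0^*)^{-1}$ and $(\bM_0')^{-1}$, we get
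\[
\cS_1(J)(q_0'-\mathbf A_N)-(q_0^*-\mathbf A_N)J=O(\epsilon).
\]
Up to $O(\epsilon)$, the off-diagonal blocks on the left are $J_{22}(w_0-z_0)$ and $J_{11}(\bar w_0-\bar z_0)$. So $|z-w|\le2|z_0-w_0|\le C\epsilon$. This holds for all four eigenvalues, whence $D_N\ge c|z-w|^8$.

The convergence follows from Lemma~\ref{l:Phi}. In the Hermitian case we use \eqref{e:D}, and in the bounded case we use the fact that $\eta_*$ is bounded below.
\end{proof}

For a standard Gaussian vector $\mathbf n$ and an independent copy $\mathbf n'$, put $\mathbf n_\rho=\rho\mathbf n+\sqrt{1-\rho^2}\,\mathbf n'$. We use the interpolation formula
\begin{equation}\label{e:cov}
\operatorname{Cov}(F_1,F_2)=\int_0^1\E\langle\nabla F_1(\mathbf n),\nabla F_2(\mathbf n_\rho)\rangle\,d\rho .
\end{equation}

\begin{lemma}\label{l:var}
We have $\operatorname{Var}F^\sharp\to V(f)$.
\end{lemma}

\begin{proof}
Fix $z,w\in K_N$, and write $q=q(z,\eta(z))$, $q'=q(w,\eta(w))$ and $\cS=\cS_{1-h}$. Let $Y_\rho$ be the copy of $Y$ built from $\mathbf n_\rho$, and put
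\[
\cT_\rho(J)=\E\tr_N\big[(q-\mathbf Y)^{-1}J(q'-\mathbf Y_\rho)^{-1}\big].
\]
We have $dL(z)=-\Tr[(q-\mathbf Y)^{-1}d\mathbf Y]$, and a map $J\mapsto B_1JB_2$ on $M_2(\C)$ has trace $\Tr B_1\Tr B_2$. So \eqref{e:cov} becomes
\[
\operatorname{Cov}(L(z),L(w))=\int_0^1\Tr(\cS\cT_\rho)\,d\rho .
\]
For $\|J\|\le1$, apply Theorem~\ref{t:free} with
\[
H=\begin{pmatrix}\mathbf Y&0\\0&\mathbf Y_\rho\end{pmatrix},\qquad Q=\begin{pmatrix}q&-h^{10}J\\0&q'\end{pmatrix},\qquad\Im Q\ge h^{10}/2 .
\]
The upper right block of $(Q-H)^{-1}$ is $h^{10}(q-\mathbf Y)^{-1}J(q'-\mathbf Y_\rho)^{-1}$. Write $h^{10}\mathbf J$ for the corresponding block of $\mathcal E(Q-H_{\rm free})^{-1}$. By \eqref{e:dyson},
\[
\mathbf J=\bM(z)\big(J+\rho\,\cS(\tr_N\mathbf J)\big)\bM(w).
\]
Let $\hat\cT(J)=\tr_N(\bM(z)J\bM(w))$. By Lemma~\ref{l:reg}, $\hat\cT=\cT+O(h^4)$, so $\|\cS\|\|\hat\cT\|\le1-h/2$. Hence $\cT_\rho=(1-\rho\hat\cT\cS)^{-1}\hat\cT+O(N^{-1}h^{-60})$. Integrating in $\rho$ and taking real parts, we obtain
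\[
\operatorname{Cov}(L(z),L(w))=-\log|\det(1-\cS\hat\cT)|+o(1)
\]
uniformly on $K_N\times K_N$.

The modulus of this determinant equals $D_N+O(h)$ and lies between $(h/2)^4$ and $16$. Considering separately the cases $D_N\ge Ch$ and $D_N<Ch$, we see that it is at least $cD_N^4$. Lemma~\ref{l:D} and dominated convergence finish the proof.
\end{proof}

\subsection{Proofs of the central limit theorems}
\begin{proof}[Proof of Proposition~\ref{p:main}]
We use a form of Stein's method due to Chatterjee \cite{Ch}. Since $\eta(z)\ge h^{10}$, the gradient of $F^\sharp$ in $\mathbf n$ has norm $O(h^{-10})$, and its Hessian has operator norm $O(N^{-1}h^{-20})$. So
\[
\Theta=\int_0^1\langle\nabla F^\sharp(\mathbf n),\nabla F^\sharp(\mathbf n_\rho)\rangle\,d\rho
\]
has Lipschitz constant $O(N^{-1}h^{-30})=o(1)$ as a function of $(\mathbf n,\mathbf n')$. Its mean is $\operatorname{Var}F^\sharp$. By Lemma~\ref{l:var}, $\Theta\to V(f)$ in every $L^r$. With $F_0=F^\sharp-\E F^\sharp$, formula \eqref{e:cov} gives
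\[
\E F_0^{r+1}=r\,\E[F_0^{r-1}\Theta].
\]
H\"older's inequality shows that all moments of $F_0$ are bounded. By induction, they converge to the Gaussian moments. By \eqref{e:close}, the same holds for $F-\E F$.

For the mean, the Cauchy--Pompeiu formula gives
\[
N^{-1}\E F=\frac1\pi\int\bar\partial f(z)\,\E\tr R_h(Y-z)\,d^2z .
\]
The set $K\setminus K_N$ contributes $O(\sqrt h)$. On $K_N$, Lemma~\ref{l:reg} and Theorem~\ref{t:free} give $\E\tr R_h(Y-z)=-g(z_0)+o(1)$. We conclude by Lemma~\ref{l:Phi}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:H} and~\ref{t:B}]
If $|\gamma|<1$, apply Proposition~\ref{p:main} with $\gamma_N=\gamma$. If $\gamma=-1$, apply it with $\gamma_N=-1+2jh$ for $j=1,\dots,n$, and then use Proposition~\ref{p:extra} with $\kappa=1/200$. All $n$ sequences have the same limit, and the coefficients in Proposition~\ref{p:extra} add up to $1$. So the centered moments and the normalized mean converge at $\gamma=-1$ as well. Convergence in law follows from convergence of moments.

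It remains to prove Theorem~\ref{t:H}(1). Since $\operatorname{Var}F_N$ is bounded, the Borel--Cantelli lemma shows that the eigenvalue distribution almost surely converges vaguely to $\nu'=\frac1\pi\bar\partial(g\circ\Phi_\gamma^{-1})$. This is a positive measure of mass at most $1$. We have $\chi_z-z=2\beta g(z_0)$, and on $\Omega$ the function $\chi$ depends only on $u$. Hence $\nu'=\nu$ on $\Omega$. The vertical section of $\Omega$ at $u$ has length $4\beta\,v(\Re z_0)$, so
\[
\nu(\Omega)=\frac1\pi\int v(x)\,d\psi(x),\qquad\psi(x)=\Phi_1(x+iv(x)).
\]
By Biane's theorem \cite{Bi}, $\psi$ is a homeomorphism of $\R$, and the free convolution of $\mu$ with the standard semicircular law has density $v(x)/\pi$ at $\psi(x)$. Thus $\nu(\Omega)=1$. It follows that $\nu'=\nu$ and that the convergence is weak.
\end{proof}

\section{Example: Cauchy case}\label{s:ex}

Let $d\mu(x)=\frac1\pi\frac{dx}{1+x^2}$ and $\gamma=-1$. Theorem~\ref{t:H} applies, conditionally on $A_N$, to the matrix $A_N+iX_N$ simulated in \cite{Ho2}, where $A_N$ is diagonal with independent Cauchy entries.

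The Cauchy transform of $\mu$ is $1/(\omega+i)$ in the upper half plane. A point $u+ib$ of the upper boundary of $\Omega$ therefore satisfies
\[
u+ib=\omega-\frac1{\omega+i},\qquad\chi=\omega+\frac1{\omega+i}.
\]
Hence $(\chi+i)^2=(u+ib+i)^2+4$. Since $\chi$ is real, we find
\[
b(u)=\sqrt{\frac{u^2+5}{u^2+1}}-1,\qquad\chi(u)=u\,(1+b(u)),\qquad\omega(u)=\frac{u+\chi(u)+ib(u)}2 .
\]
The eigenvalues fill the region $\{|\Im z|<b(\Re z)\}$ with density $\chi'(\Re z)/4\pi$, in agreement with the Brown measure found in \cite{Ho2}. For $f$ supported in this region, put $f_1(u)=\int f(u+iy)\,dy$. The limiting variance, conditionally on $A_N$, is
\begin{multline*}
V(f)=\frac1{4\pi}\int|\nabla f|^2\,d^2z\\
+\frac1{8\pi^2}\iint f_1''(u)f_1''(u')\log\left|\frac{(\omega(u)-\omega(u'))(\omega(u)-\overline{\omega(u')})}{\chi(u)-\chi(u')}\right|du\,du'.
\end{multline*}

\end{document}
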